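\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Restriction Coefficients of Shapes Avoiding $(3,3,2)$}
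\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10; Secondary 05E05, 20C30}
\keywords{Restriction problem, Plethysm, Fermionic formula, Hook Schur function, Higher Lie character}

\begin{abstract}
We give a positive combinatorial rule for restricting an irreducible polynomial $\GL_n$-module to the symmetric group $S_n$ when its highest weight does not contain the diagram $(3,3,2)$. The rule holds for every $n$ and every Specht module. It rests on a fermionic formula for the Schur functors of $\operatorname{Sym}^d\mb C^{2|1}$ from which the common factor of the typical $\mathfrak{gl}(2|1)$-characters has been removed. We obtain this formula by continuing a family of restricted fermionic sums to a negative value of a parameter. It also determines the multiplicities of the same shapes in arbitrary plethysms and in all higher Lie characters.
\end{abstract}
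\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\subsection{Motivations}
The permutation matrices form a subgroup $S_n\subset\GL_n(\mb C)$. For a partition $\lambda$ with at most $n$ parts and a partition $\mu$ of $n$, let $r_\lambda^\mu$ be the multiplicity of the Specht module of shape $\mu$ in the irreducible polynomial $\GL_n$-module of highest weight $\lambda$. Littlewood \cite{Li} expressed this number as a plethysm coefficient:
\begin{equation}\label{eq:Littlewood}
 r_\lambda^\mu=\ip{s_\mu[1+h_1+h_2+\cdots],\,s_\lambda};
\end{equation}
see also \cite[Exercise~7.74]{St}. The \emph{restriction problem} asks for a positive combinatorial description of $r_\lambda^\mu$. It is a long-standing open problem, surveyed in \cite{COSSZ}.

Several families of highest weights are understood. Narayanan, Paul, Prasad and Srivastava studied the trivial and sign multiplicities for hooks and for shapes with two rows or two columns \cite{NPPS1,NPPS2}. Narayanan treated hooks \cite{N}, and Lee treated shapes with at most three columns \cite{Lee}. For shapes with two rows, a rule follows from \eqref{eq:Littlewood} and the work of Pak, Panova and Swanson \cite{PPS}. Their marked trees come from O'Hara's proof of the unimodality of Gaussian coefficients \cite{OH,Z} and its extension to Schur functions \cite{GOS}, which uses the fermionic formula of Kirillov and Reshetikhin \cite{KR}. Related forests have recently been applied to two-row Kronecker coefficients \cite{GF}.

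The next shapes are the hooks with an extra row or an extra column,
$$ (a,b,1^c)\qquad\text{and}\qquad(a,2^b,1^c). $$
Together with the one-row shapes, these are exactly the partitions that do not contain $(3,3,2)$. Langley and Remmel \cite{LR} studied plethysm coefficients at these shapes, found them much harder than hooks, and obtained formulas in a special case. The shapes $(a,b,1^c)$ are detected by an alphabet with two even letters and one odd letter. On this alphabet their Schur functions share a common factor. To read off multiplicities one must divide by that factor, and division does not preserve a positive expansion. This leads to the following questions:
\begin{enumerate}
\item Is there a fermionic formula in which the common factor has already been removed?
\item Does such a formula give a rule for $r_\lambda^\mu$ with no condition on $n$ or $\mu$?
\item Which other multiplicities does it determine?
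\end{enumerate}

\subsection{A Fermionic Formula}
Put
$$ V_n=\frac{q^{n+1}-q^{-n-1}}{q-q^{-1}},\qquad U_n=V_n+yV_{n-1},\qquad D=(1+yq)(1+yq^{-1}), $$
where $y$ is an odd letter in the sense of Section~\ref{ss:pleth}. On the alphabet $Z=q+q^{-1}+y$ we have $h_d[Z]=U_d$, and $s_{(a,b,1^c)}[Z]=D\,y^cV_{a-b}$ for $b\ge1$. For a partition $\kappa$, write $Q_j(\kappa)=\sum_i\min(j,\kappa_i)$, and let $m_j(\kappa)$ be the number of parts equal to $j$.

\begin{definition}\label{D:config}
Let $\alpha$ be a partition with $l\ge1$ parts, and let $d,c\ge0$. We write $\Adm(\alpha,d,c)$ for the set of sequences of partitions $\kappa=(\kappa^0,\dots,\kappa^{l-1})$ with $|\kappa^a|=\alpha_{a+1}+\cdots+\alpha_l$ such that the numbers
\begin{align*}
 P_j^0&=(d+2)j+c-2Q_j(\kappa^0)+Q_j(\kappa^1),\\
 P_j^a&=Q_j(\kappa^{a-1})-2Q_j(\kappa^a)+Q_j(\kappa^{a+1})\qquad(1\le a<l)
\end{align*}
are nonnegative for all $j\ge1$. Here $\kappa^l=\varnothing$. For such $\kappa$, set
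$$ M(\kappa)=\ell(\kappa^0),\qquad w_c(\kappa)=\prod_{a,j}h_{m_j(\kappa^a)}[V_{P_j^a}]. $$
\end{definition}
\noindent Each factor of $w_c(\kappa)$ is a Gaussian coefficient, normalized to be invariant under $q\mapsto q^{-1}$.

\begin{theorem}[Theorem~\ref{T:fermionic}]\label{intro:fermionic}
Let $\alpha$ be a partition of $N\ge1$ with $l$ parts, and let $d\ge0$. Then
$$ s_\alpha[U_d]=\delta_{l,1}U_{Nd}+D\sum_{c\ge0}y^c\sum_{\substack{\kappa\in\Adm(\alpha,d,c)\\ M(\kappa)\ge c+2}}h_c[V_{M(\kappa)-2-c}]\,w_c(\kappa). $$
\end{theorem}
At $y=0$ this is a formula of Kirillov type for the principal specialization of $s_\alpha$; compare \cite{GOS,Ki}. The new point is that the positive sum occurs after the factor $D$.

The proof uses a family of fermionic sums of type $A$ depending on an integer $k$. For large $k$ they are evaluated by the $M=N$ theorem of Di~Francesco and Kedem \cite{DK}, and the answer involves the alphabet $V_d+yV_{d+k}$. The case we need is $k=-1$, to which that theorem does not apply. However, the set of admissible configurations is independent of $k$, and both sides of the identity are Laurent polynomials in $q^k$. We may therefore put $k=-1$. An auxiliary factor in the identity then becomes $D^{-1}$.

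\subsection{Positive Rules}
Expanding the Gaussian coefficients in Theorem~\ref{intro:fermionic} by the trees of \cite{PPS} gives finite sets $\mc F(\alpha,d;\nu)$ of \emph{marked forests} (Definition~\ref{D:forest}). For the conjugate shapes the forests reduce to sets $\mc C(\alpha,d;\nu)$ described by horizontal strips (Definition~\ref{D:strips}).

\begin{theorem}[Theorem~\ref{T:restriction}]\label{intro:restriction}
Let $\lambda$ be a nonempty partition with at most $n$ parts that does not contain $(3,3,2)$, and let $\mu\vdash n$. If $\lambda_3\le1$, then
$$ r_\lambda^\mu=\sum c^\mu_{\alpha^0,\alpha^1,\alpha^2,\dots}\;c^\lambda_{\alpha^1,\nu^2,\nu^3,\dots}\prod_{d\ge2}|\mc F(\alpha^d,d;\nu^d)|, $$
where the sum is over partitions $\alpha^d$ and $\nu^d$ with $\ell(\alpha^0)\le1$. If $\lambda_2\le2$, the same formula holds with $\mc C$ in place of $\mc F$.
\end{theorem}
\noindent Thus $r_\lambda^\mu$ counts two chains of Littlewood--Richardson tableaux together with one element of $\mc F$ or $\mc C$ for each degree $d\ge2$.

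The same objects describe the coefficients considered in \cite{LR}, and the corresponding part of Thrall's problem.

\begin{theorem}[Theorem~\ref{T:plethysm} and Corollary~\ref{C:Thrall}]
Let $\nu$ be a partition that does not contain $(3,3,2)$. The coefficient of $s_\nu$ in any plethysm $s_\alpha[s_\sigma]$, and in any higher Lie character, is the cardinality of an explicit set built from tableaux and marked forests.
\end{theorem}
\noindent For earlier work on Thrall's problem see \cite{KW,AHR,HJKY}. The rules in \cite{KW,HJKY} impose conditions on the partition indexing the Lie character, whereas our condition is on the constituent.

\subsection{Examples and Scope}
Section~\ref{S:example} works out the rule in small cases and gives a closed formula for exterior powers. We do not solve the restriction problem for arbitrary $\lambda$: the argument uses the fact that the semisimple even part of $\mathfrak{gl}(2|1)$ is a single copy of $\mathfrak{sl}_2$. As in \cite{PPS}, our aim is an explicit cancellation-free rule rather than a complexity bound.

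\subsection{Organization}
Section~\ref{S:letters} fixes the plethystic calculus and describes the alphabet $Z$. Section~\ref{S:sums} evaluates fermionic sums of type $A$ with linear source terms. The fermionic formula is proved in Section~\ref{S:formula}, and the positive rules are derived in Section~\ref{S:rules}. Section~\ref{S:example} contains the examples. Appendix~\ref{S:Hua} proves the case of Hua's identity that we use.

\subsection{Notations and Conventions}
We follow \cite{M} for symmetric functions. The coefficient $c^\lambda_{\nu^1,\nu^2,\dots}$ of $s_\lambda$ in $s_{\nu^1}s_{\nu^2}\cdots$ counts chains of Littlewood--Richardson tableaux. We write $(v)_m=(1-v)\cdots(1-v^m)$, and for every integer $p$ we put $\qbin{p+m}{m}_v=\prod_{i=1}^m\frac{1-v^{p+i}}{1-v^i}$.
\begin{align*}
 &\ell(\alpha),\ \alpha' &&\text{the length and the conjugate of $\alpha$}\\
 &\alpha^{[s]} &&\text{$\alpha$ if $s$ is even, and $\alpha'$ if $s$ is odd}\\
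 &\mc H &&\text{the set of partitions $\nu$ with $\nu_3\le1$}\\
 &\mc H^\circ &&\text{the subset of $\mc H$ of partitions $(a,b,1^c)$ with $a\ge b\ge1$, $c\ge0$}\\
 &\mc H' &&\text{the set of partitions $\nu$ with $\nu_2\le2$, that is, $\nu'\in\mc H$}\\
 &[m]\,F &&\text{the coefficient of the monomial $m$ in $F$}
\end{align*}
A partition avoids $(3,3,2)$ if and only if it lies in $\mc H\cup\mc H'$. Both $\mc H$ and $\mc H'$ are closed under passing to subdiagrams.

\section{Symmetric Functions on Three Letters}\label{S:letters}
\subsection{Plethystic Calculus}\label{ss:pleth}
We work with polynomials and power series over $\mb Q(q)$ in a variable $t$ and in further variables introduced below. For such an expression $F$, the map $f\mapsto f[F]$ is the ring homomorphism that sends $p_i$ to the result of raising every variable in $F$, including $q$, to the $i$-th power. The \emph{odd letter} $y$ is an abbreviation for $-t$. If $F$ has no constant term in the variables other than $q$, put $\Exp[F]=\sum_mh_m[F]$.

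We use the following standard rules \cite[Chapter~I]{M}, in which $x=x_1+\cdots+x_l$:
\begin{gather}
 \Exp[F+F']=\Exp[F]\Exp[F'],\qquad \Exp[xF]=\sum_\alpha s_\alpha(x_1,\dots,x_l)\,s_\alpha[F],\label{eq:Cauchy}\\
 s_\alpha[F+F']=\sum_{\beta,\gamma}c^\alpha_{\beta,\gamma}s_\beta[F]s_\gamma[F'],\qquad s_\alpha[y^sF]=y^{s|\alpha|}s_{\alpha^{[s]}}[F].\label{eq:sum}
\end{gather}
In particular $\Exp[yF]=\sum_cy^ce_c[F]$. Plethysm is associative, so $(f[g])[F]=f[g[F]]$. Moreover,
\begin{equation}\label{eq:omega}
 \omega(s_\alpha[s_\sigma])=s_{\alpha^{[|\sigma|]}}[s_{\sigma'}].
\end{equation}

The expression $V_n$ is defined for all $n\in\mb Z$. It satisfies $V_{-1}=0$ and $V_{-n-2}=-V_n$.

\begin{lemma}\label{L:binomial}
For $n\in\mb Z$ and $m\ge0$ we have
\begin{gather}
 h_m[V_n]=q^{-nm}\qbin{n+m}{m}_{q^2},\qquad e_m[V_n]=h_m[V_{n-m+1}],\label{eq:binomial}\\
 h_m[V_n]=\sum_{m^++m^-=m}\frac{q^{n(m^+-m^-)}}{(q^{-2})_{m^+}\,(q^2)_{m^-}}.\label{eq:split}
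\end{gather}
\end{lemma}
\begin{proof}
Since $V_n=(q^{-n}-q^{n+2})/(1-q^2)$, the first formula is the $q$-binomial theorem. It can be rewritten as $h_m[V_n]=\prod_{i=1}^mV_{n+i-1}/V_{i-1}$. Hence
$$ e_m[V_n]=(-1)^mh_m[V_{-n-2}]=\prod_{i=1}^m\frac{V_{n+1-i}}{V_{i-1}}=h_m[V_{n-m+1}]. $$
For \eqref{eq:split}, write
\begin{equation}\label{eq:twopoints}
 V_n=\frac{q^n}{1-q^{-2}}+\frac{q^{-n}}{1-q^2}
\end{equation}
and use $h_m[1/(1-v)]=1/(v)_m$.
\end{proof}

\subsection{The Alphabet $Z$}
Let $Z=V_1+y$. The specializations $s_\nu[Z]$ are the hook Schur functions of Berele and Regev \cite{BR}; see also \cite[I.3, Example~23]{M}. They vanish for $\nu\notin\mc H$, and
\begin{equation}\label{eq:hookSchur}
 h_n[Z]=U_n,\qquad s_{(a,b,1^c)}[Z]=D\,y^cV_{a-b}\quad(b\ge1).
\end{equation}
This is the alphabet used in \cite{LR}. From $D=1+yV_1+y^2$ we get
\begin{equation}\label{eq:DV}
 DV_n=U_n+yU_{n+1}.
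\end{equation}

\begin{lemma}\label{L:division}
Let $f$ be a homogeneous symmetric function of degree $n\ge0$, and put
$$ G(f)=\sum_{(a,b,1^c)\in\mc H^\circ}\ip{f,s_{(a,b,1^c)}}\,y^cV_{a-b}. $$
Then $f[Z]=\ip{f,h_n}U_n+D\,G(f)$. If $f[Z]=\epsilon U_n+DG$ for a scalar $\epsilon$ and a polynomial $G$ in $y$, then $\epsilon=\ip{f,h_n}$ and $G=G(f)$. For $(a,b,1^c)\in\mc H^\circ$ of size $n$, the coefficient of $y^cV_{a-b}$ in $G(f)$ is $\ip{f,s_{(a,b,1^c)}}$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{eq:hookSchur}. As polynomials in $y$, the element $D$ is monic of degree two and $U_n$ is nonzero of degree at most one. So the second assertion is the uniqueness of division with remainder. Finally, the elements $y^cV_u$ with $c,u\ge0$ are linearly independent over $\mb Q$, and a shape $(a,b,1^c)$ of size $n$ is determined by $c$ and $a-b$.
\end{proof}

\section{Fermionic Sums of Type $A$}\label{S:sums}
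\subsection{Configurations}
Let $I$ be a finite interval of integers, regarded as a Dynkin diagram of type $A$, and let $C=(C_{ab})$ be its Cartan matrix. A \emph{configuration} is a family of partitions $\kappa=(\kappa^a)_{a\in I}$. Its \emph{size} is the vector $|\kappa|=(|\kappa^a|)_{a\in I}$. We abbreviate $m_j(\kappa^a)$ to $m_j^a$, so that $Q_j(\kappa^a)=\sum_i\min(i,j)m_i^a$.

\begin{definition}
Fix $g\in\mb Z_{\ge0}^I$. The \emph{vacancy numbers} and the \emph{weight} of $\kappa$ are
$$ P_j^a=g_aj-\sum_{b\in I}C_{ab}Q_j(\kappa^b),\qquad w(\kappa)=\prod_{a,j}h_{m_j^a}[V_{P_j^a}]. $$
The configuration is \emph{$g$-admissible} if $P_j^a\ge0$ for all $a\in I$ and $j\ge1$.
\end{definition}

\subsection{The $M=N$ Theorem}
The following result was conjectured in \cite{HKOTY}. It is proved in \cite{DK} for all simply-laced types, using the Laurent property of the quantum $Q$-system. We state it in type $A$.

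\begin{theorem}[{\cite[(1.1), (1.2) and Section~5]{DK}}]\label{T:MN}
Let $(n_{a,i})_{a\in I,\,i\ge1}$ be a finitely supported family of nonnegative integers, and put $s_{a,j}=\sum_i\min(i,j)n_{a,i}$. Let $\beta\in\mb Z_{\ge0}^I$ satisfy $\sum_ii\,n_{a,i}\ge(C\beta)_a$ for every $a$. For a configuration $\kappa$ of size $\beta$, set
$$ p_{a,j}=s_{a,j}-\sum_bC_{ab}Q_j(\kappa^b),\qquad E(\kappa)=-\frac12\sum_{a,j}m_j^a(p_{a,j}+s_{a,j}). $$
Then the sum of
$$ v^{E(\kappa)}\prod_{a,j}\qbin{p_{a,j}+m_j^a}{m_j^a}_v $$
over all configurations of size $\beta$ equals its sum over those with $p_{a,j}\ge0$ for all $a$ and $j$.
\end{theorem}

\begin{corollary}\label{C:MN}
Suppose that $(C\beta)_a\le0$ whenever $g_a=0$. Then the sum of $w(\kappa)$ over all configurations of size $\beta$ equals its sum over the $g$-admissible ones.
\end{corollary}
\begin{proof}
Choose $K\ge1$ with $K\ge2\beta_a$ for all $a$. Put $n_{a,K}=g_a$ and $n_{a,i}=0$ for $i\ne K$. The inequality required in Theorem~\ref{T:MN} holds by hypothesis if $g_a=0$, and by $Kg_a\ge2\beta_a\ge(C\beta)_a$ otherwise.

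For $j\le K$ we have $p_{a,j}=P_j^a$. For $j\ge K$ we have $p_{a,j}=P_K^a\le P_j^a$. Hence all $p_{a,j}$ are nonnegative exactly when $\kappa$ is $g$-admissible. All parts of $\kappa$ are at most $K$, so $\sum_{a,j}m_j^as_{a,j}=\sum_ag_a\beta_a$. By \eqref{eq:binomial}, the summand of Theorem~\ref{T:MN} at $v=q^2$ is therefore $q^{-\sum_ag_a\beta_a}w(\kappa)$. The power of $q$ does not depend on $\kappa$.
\end{proof}

\subsection{A Product Formula}
Introduce variables $X_a$, $a\in I$. For a nonempty subinterval $J\subseteq I$, put $X^J=\prod_{a\in J}X_a$ and $g(J)=\sum_{a\in J}g_a$. Define a symmetric pairing of configurations by
$$ B(\kappa,\tilde\kappa)=\sum_{a,b}C_{ab}\sum_{i,j}\min(i,j)\,m_i(\kappa^a)\,m_j(\tilde\kappa^b). $$
Hua's formula \cite{H} for a quiver of type $A$ gives the identity
\begin{equation}\label{eq:Hua}
 \Phi(v;X):=\sum_\kappa\frac{v^{B(\kappa,\kappa)/2}\,X^{|\kappa|}}{\prod_{a,j}(v)_{m_j^a}}=\Exp\Bigl[\frac v{1-v}\sum_JX^J\Bigr]
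\end{equation}
in $\mb Q(v)[[X]]$. A proof is given in Appendix~\ref{S:Hua}.

The next proposition is close to known evaluations of fermionic sums. When a single $g_a$ is nonzero, it is essentially Kirillov's formula for the principal specialization of an internal product \cite{Ki}. We need two nonzero entries.

\begin{proposition}\label{P:product}
Let $g,\beta\in\mb Z_{\ge0}^I$, and suppose that $(C\beta)_a\le0$ whenever $g_a=0$. Then
$$ \sum_{\substack{|\kappa|=\beta\\ \kappa\ g\text{-admissible}}}w(\kappa)=[X^\beta]\,\Exp\Bigl[\sum_JX^J\,V_{g(J)-2}\Bigr]. $$
\end{proposition}
\begin{proof}
By Corollary~\ref{C:MN}, we may sum over all configurations of size $\beta$. Apply \eqref{eq:split} to every factor of $w(\kappa)$. This replaces $\kappa$ by a pair of configurations $(\kappa^+,\kappa^-)$ whose multiplicities $m_j^{+,a}$ and $m_j^{-,a}$ add up to $m_j^a$. Since $B$ is symmetric, the cross terms in the exponent of $q$ cancel:
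$$ \sum_{a,j}P_j^a(m_j^{+,a}-m_j^{-,a})=\sum_ag_a\bigl(|\kappa^{+,a}|-|\kappa^{-,a}|\bigr)-B(\kappa^+,\kappa^+)+B(\kappa^-,\kappa^-). $$
It follows that
$$ \sum_\kappa w(\kappa)X^{|\kappa|}=\Phi\bigl(q^{-2};(q^{g_a}X_a)_a\bigr)\,\Phi\bigl(q^2;(q^{-g_a}X_a)_a\bigr). $$
By \eqref{eq:Hua}, the right side is
$$ \Exp\Bigl[\sum_JX^J\Bigl(\frac{q^{g(J)-2}}{1-q^{-2}}+\frac{q^{-g(J)+2}}{1-q^2}\Bigr)\Bigr]. $$
The expression in parentheses is $V_{g(J)-2}$ by \eqref{eq:twopoints}.
\end{proof}

\section{The Fermionic Formula}\label{S:formula}
Throughout this section, $\alpha$ is a partition of $N\ge1$ with $l$ parts, and $d\ge0$. We will use the following elementary observation twice.

\begin{lemma}\label{L:convex}
Let $L_0,\dots,L_s$ be integers with $L_s=0$, $L_{s-1}\ge1$, and $L_{i-1}-2L_i+L_{i+1}\ge0$ for $0<i<s$. Then $L_i\ge s-i$ for all $i$.
\end{lemma}
\begin{proof}
The differences $L_i-L_{i+1}$ weakly decrease with $i$, and the last one is at least one.
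\end{proof}

\subsection{Attaching a Tail}
We attach $c$ additional nodes to the node $0$ of Definition~\ref{D:config}, with a source term $k$ at the first of them. The configuration on these nodes turns out to be forced.

\begin{proposition}\label{P:tail}
For $c\ge0$ and every integer $k\ge c+1$,
\begin{equation}\label{eq:tail}
 \sum_{\kappa\in\Adm(\alpha,d,c)}e_c[V_{M(\kappa)+k-2}]\,w_c(\kappa)=[y^c]\Bigl(\Exp[yV_{k-2}]\;s_\alpha[V_d+yV_{d+k}]\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Take $I=\{-c,\dots,l-1\}$. Put $g_0=d+2$ and, if $c\ge1$, put $g_{-1}=k$. All other $g_a$ are zero. Define
$$ \beta_a=\alpha_{a+1}+\cdots+\alpha_l\quad(0\le a<l),\qquad \beta_{-i}=c-i+1\quad(1\le i\le c). $$
We have $(C\beta)_a=\alpha_{a+1}-\alpha_a\le0$ for $1\le a<l$, and $(C\beta)_{-i}=0$ for $2\le i\le c$. Thus Proposition~\ref{P:product} applies. We identify its two sides with those of \eqref{eq:tail}.

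\emph{The fermionic side.}
Let $\kappa$ be $g$-admissible of size $\beta$, and suppose that $c\ge1$. Since $Q_1$ is the length, the inequalities $P_1^{-i}\ge0$ for $2\le i\le c$ allow us to apply Lemma~\ref{L:convex} to the sequence $\ell(\kappa^{-1}),\dots,\ell(\kappa^{-c}),0$. We obtain $\ell(\kappa^{-i})\ge c-i+1=|\kappa^{-i}|$. Hence
$$ \kappa^{-i}=(1^{c-i+1})\qquad(1\le i\le c). $$
Conversely, for these partitions and arbitrary $\kappa^0,\dots,\kappa^{l-1}$ of the prescribed sizes, we have
$$ P_j^{-i}=0\quad(2\le i\le c),\qquad P_j^{-1}=kj+Q_j(\kappa^0)-c-1\ge0. $$
Since $Q_j(\kappa^{-1})=c$ for all $j\ge1$, the vacancy numbers at the nodes $a\ge0$ are those of Definition~\ref{D:config}. So the $g$-admissible configurations of size $\beta$ correspond bijectively to the elements of $\Adm(\alpha,d,c)$. The nodes $-i$ with $i\ge2$ contribute the factor one. By \eqref{eq:binomial}, the node $-1$ contributes
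$$ h_c[V_{k+M(\kappa)-c-1}]=e_c[V_{M(\kappa)+k-2}]. $$
This gives the left side of \eqref{eq:tail}. For $c=0$ there is no tail, and the same conclusion is immediate.

\emph{The product side.}
Make the monomial change of variables
$$ X_0=x_1,\qquad X_a=\frac{x_{a+1}}{x_a}\ \ (a\ge1),\qquad X_{-1}=z_1,\qquad X_{-i}=\frac{z_i}{z_{i-1}}\ \ (i\ge2). $$
Then $X^\beta=x_1^{\alpha_1}\cdots x_l^{\alpha_l}\,z_1\cdots z_c$. The subintervals $J$ of $I$ are as follows:
$$
\begin{array}{c|ccccc}
 X^J & x_j/x_i\ (i<j) & x_i & x_iz_j & z_j & z_j/z_i\ (i<j)\\ \hline
 g(J) & 0 & d+2 & d+2+k & k & 0
\end{array}
$$
Put $x=x_1+\cdots+x_l$ and $z=z_1+\cdots+z_c$. Since $V_{-2}=-1$, the series in Proposition~\ref{P:product} becomes
$$ \prod_{i<j}\Bigl(1-\frac{x_j}{x_i}\Bigr)\prod_{i<j}\Bigl(1-\frac{z_j}{z_i}\Bigr)\;\Exp\bigl[xV_d+z(xV_{d+k}+V_{k-2})\bigr]. $$
The last factor is a power series symmetric in the $x_i$ and in the $z_j$. By the bialternant formula, the coefficient of $X^\beta$ in this product is the coefficient of $s_\alpha(x)s_{(1^c)}(z)$ in that last factor. By \eqref{eq:Cauchy}, this is the coefficient of $s_\alpha(x)$ in
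$$ \Exp[xV_d]\;e_c[xV_{d+k}+V_{k-2}]=[y^c]\Bigl(\Exp[yV_{k-2}]\,\Exp\bigl[x(V_d+yV_{d+k})\bigr]\Bigr). $$
A second application of \eqref{eq:Cauchy} gives the right side of \eqref{eq:tail}.
\end{proof}

\subsection{A Negative Source Term}
The set $\Adm(\alpha,d,c)$ and the weights $w_c$ do not involve $k$. This allows us to leave the range of Theorem~\ref{T:MN}. Polynomiality in a power of $q$ is used in a similar way in Macdonald's proof of the KOH identity \cite{M2}.

\begin{lemma}\label{L:continue}
The identity \eqref{eq:tail} holds for every $k\in\mb Z$.
\end{lemma}
\begin{proof}
Fix $\alpha,d,c$, and put $\xi=q^k$. For $n\in\mb Z$ and $i\ge1$,
$$ p_i[V_{n+k}]=\frac{q^{i(n+1)}\xi^i-q^{-i(n+1)}\xi^{-i}}{q^i-q^{-i}}. $$
Each side of \eqref{eq:tail} is a polynomial in finitely many of these expressions, with coefficients in $\mb Q(q)$ independent of $k$. So each side is the value at $\xi=q^k$ of a fixed element of $\mb Q(q)[\xi^{\pm1}]$. By Proposition~\ref{P:tail}, the two Laurent polynomials agree at infinitely many points. They are therefore equal.
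\end{proof}

\begin{theorem}\label{T:fermionic}
We have
\begin{equation}\label{eq:fermionic}
 s_\alpha[U_d]=\delta_{l,1}U_{Nd}+D\sum_{c\ge0}y^c\sum_{\substack{\kappa\in\Adm(\alpha,d,c)\\ M(\kappa)\ge c+2}}h_c[V_{M(\kappa)-2-c}]\,w_c(\kappa).
\end{equation}
The sum is finite, since $M(\kappa)\le N$.
\end{theorem}
\begin{proof}
Put $k=-1$ in \eqref{eq:tail}. Then $V_d+yV_{d+k}=U_d$ and
$$ \Exp[yV_{-3}]=\Exp[-yV_1]=D^{-1}. $$
Summing over $c$ gives the following identity of power series in $y$:
\begin{equation}\label{eq:virtual}
 s_\alpha[U_d]=D\sum_{c\ge0}y^c\sum_{\kappa\in\Adm(\alpha,d,c)}e_c[V_{M(\kappa)-3}]\,w_c(\kappa).
\end{equation}

If $M(\kappa)\ge2$, then $V_{M(\kappa)-3}$ is a sum of $M(\kappa)-2$ monomials. Thus $e_c[V_{M(\kappa)-3}]$ vanishes for $c>M(\kappa)-2$. For the other values of $c$ it equals $h_c[V_{M(\kappa)-2-c}]$ by \eqref{eq:binomial}. These terms give the sum in \eqref{eq:fermionic}.

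It remains to treat $M(\kappa)=1$. The inequalities $P_1^a\ge0$ for $1\le a<l$ and Lemma~\ref{L:convex} give $M(\kappa)\ge l$. So this case occurs only for $l=1$ and $\kappa^0=(N)$. This configuration is admissible for every $c$, because
$$ P_j^0=(d+2)j+c-2\min(j,N)\ge0. $$
Its weight is $V_{Nd+c}$, and $e_c[V_{-2}]=(-1)^c$. By \eqref{eq:DV}, its contribution to \eqref{eq:virtual} telescopes:
$$ D\sum_{c\ge0}(-y)^cV_{Nd+c}=\sum_{c\ge0}(-y)^c\bigl(U_{Nd+c}+yU_{Nd+c+1}\bigr)=U_{Nd}.\qedhere $$
\end{proof}

\section{Positive Rules}\label{S:rules}
\subsection{Marked Forests}
Take $\alpha=(m)$ and $y=0$ in Theorem~\ref{T:fermionic}. The configuration $\kappa^0=(m)$ has weight $V_{mn}$ when $d=n$. Hence, for $n\ge0$ and $m\ge1$,
\begin{equation}\label{eq:KOH}
 h_m[V_n]=\sum_{\kappa\in\Adm((m),n,0)}\ \prod_jh_{m_j(\kappa^0)}[V_{P_j^0}].
\end{equation}
This is the KOH identity \cite{OH,Z}. Following \cite{PPS}, we record its iteration by trees.

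\begin{definition}[\cite{PPS}]
Let $n\ge0$ and $m\ge1$. A \emph{tree of type $(n,1)$} is a single leaf with label $n$. For $m\ge2$, a \emph{tree of type $(n,m)$} has a root labeled by some $\kappa\in\Adm((m),n,0)$, and one subtree of type $(P_j^0,m_j(\kappa^0))$ for each $j$ with $m_j(\kappa^0)>0$. The subtrees are ordered by $j$.
\end{definition}
The recursion terminates. Indeed, $m_j(\kappa^0)<m$ unless $\kappa^0=(1^m)$, and in that case $P_1^0=n+2-2m<n$. By \eqref{eq:KOH} and induction,
\begin{equation}\label{eq:trees}
 h_m[V_n]=\sum_{T\text{ of type }(n,m)}\ \prod_{\text{leaves of }T}V_{\text{label}}.
\end{equation}

A \emph{marking} of a sequence $(n_1,\dots,n_s)$ of nonnegative integers is a sequence of integers $(u_0,\dots,u_s)$ with $u_0=0$ and
$$ |u_{i-1}-n_i|\le u_i\le u_{i-1}+n_i,\qquad u_i\equiv u_{i-1}+n_i\pmod2. $$
Its \emph{endpoint} is $u_s$. The Clebsch--Gordan rule gives
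\begin{equation}\label{eq:CG}
 V_{n_1}\cdots V_{n_s}=\sum_{\text{markings}}V_{u_s}.
\end{equation}

\begin{definition}\label{D:forest}
For $\alpha\ne\varnothing$, a \emph{marked $(\alpha,d,c)$-forest} consists of the following data:
\begin{enumerate}
\item a configuration $\kappa\in\Adm(\alpha,d,c)$ with $M(\kappa)\ge c+2$;
\item a tree of type $(P_j^a,m_j(\kappa^a))$ for each pair $(a,j)$ with $m_j(\kappa^a)>0$, in lexicographic order;
\item if $c\ge1$, one further tree, of type $(M(\kappa)-2-c,\,c)$;
\item a marking of the sequence of all leaf labels, read from left to right.
\end{enumerate}
Now let $\alpha$ be any partition, $d\ge0$, and $\nu\in\mc H$. The set $\mc F(\alpha,d;\nu)$ is empty unless $|\nu|=d|\alpha|$. In that case it is defined as follows.
\begin{itemize}
\item If $\nu=(a,b,1^c)\in\mc H^\circ$, it is the set of marked $(\alpha,d,c)$-forests with endpoint $a-b$.
\item If $\ell(\nu)\le1$, it is a single point when $\ell(\alpha)\le1$ and is empty otherwise.
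\end{itemize}
\end{definition}

\begin{proposition}\label{P:forests}
For every partition $\alpha$, every $d\ge0$ and every $\nu\in\mc H$,
$$ \ip{s_\alpha[h_d],s_\nu}=|\mc F(\alpha,d;\nu)|. $$
\end{proposition}
\begin{proof}
The case $\alpha=\varnothing$ is clear. Otherwise put $f=s_\alpha[h_d]$, so that $f[Z]=s_\alpha[U_d]$. By Theorem~\ref{T:fermionic} and Lemma~\ref{L:division}, the coefficient of the one-row Schur function in $f$ is $\delta_{l,1}$, and $G(f)$ is the double sum in \eqref{eq:fermionic}. All Gaussian factors in that sum have nonnegative parameters. Expanding them by \eqref{eq:trees} and \eqref{eq:CG} writes $G(f)$ as the sum of $y^cV_{\text{endpoint}}$ over all $c$ and all marked $(\alpha,d,c)$-forests. Now apply the last assertion of Lemma~\ref{L:division}.
\end{proof}

\subsection{Arbitrary Inner Shapes}
By \eqref{eq:DV}, the character $s_\sigma[Z]$ of a shape $\sigma\in\mc H^\circ$ is a sum of two shifted characters of one-row shapes. We use this to reduce every plethysm to Proposition~\ref{P:forests}.

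\begin{theorem}\label{T:plethysm}
Let $\alpha\vdash N\ge1$, let $\sigma$ be a partition with at least two parts, and let $\nu\in\mc H$ have size $N|\sigma|$. Then $\ip{s_\alpha[s_\sigma],s_\nu}=0$ unless both $\sigma$ and $\nu$ lie in $\mc H^\circ$. Suppose that $\sigma=(\sigma_1,\sigma_2,1^s)$ and $\nu=(a,b,1^c)$ do. Put $d=\sigma_1-\sigma_2$ and
$$ \nu(i)=\bigl(a-\sigma_2N+i,\ b-\sigma_2N+i,\ 1^{c-sN-i}\bigr)\qquad(\sigma_2N-b<i\le c-sN). $$
Then
\begin{equation}\label{eq:plethysm}
 \ip{s_\alpha[s_\sigma],s_\nu}=\epsilon+\sum_{\beta,\gamma,\tau,\upsilon}c^{\alpha^{[s]}}_{\beta,\gamma}\;c^{\nu(|\gamma|)}_{\tau,\upsilon}\;|\mc F(\beta,d;\tau)|\,|\mc F(\gamma',d+1;\upsilon)|,
\end{equation}
where $\gamma$ ranges over partitions for which $\nu(|\gamma|)$ is defined. Here $\epsilon=1$ if, for some $0\le h<N$,
$$ \alpha^{[s]}=(N-h,1^h)\quad\text{and}\quad\nu=(\sigma_1N,\ \sigma_2N-h,\ 1^{sN+h}), $$
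and $\epsilon=0$ otherwise.
\end{theorem}
\noindent One-row shapes $\sigma$ are covered by Proposition~\ref{P:forests}, and shapes $\nu\in\mc H'$ reduce to $\nu'\in\mc H$ by \eqref{eq:omega}.

\begin{proof}
Put $f=s_\alpha[s_\sigma]$. If $\sigma\notin\mc H$, then $f[Z]=s_\alpha[0]=0$, and all coefficients in question vanish by Lemma~\ref{L:division}. Suppose that $\sigma\in\mc H^\circ$. By \eqref{eq:hookSchur} and \eqref{eq:DV},
$$ s_\sigma[Z]=y^s(U_d+yU_{d+1}). $$
Set $f_{\beta\gamma}=s_\beta[h_d]\,s_{\gamma'}[h_{d+1}]$. For $|\beta|+|\gamma|=N$, this function is homogeneous of degree $dN+|\gamma|$. Equation~\eqref{eq:sum} and Lemma~\ref{L:division} give
$$ f[Z]=y^{sN}\sum_{\beta,\gamma}c^{\alpha^{[s]}}_{\beta,\gamma}\,y^{|\gamma|}\Bigl(\ip{f_{\beta\gamma},h_{dN+|\gamma|}}\,U_{dN+|\gamma|}+D\,G(f_{\beta\gamma})\Bigr). $$

Evaluation at a single variable shows that $\ip{f_{\beta\gamma},h_{dN+|\gamma|}}$ is one if $\beta=(N-i)$ and $\gamma=(1^i)$ for some $i$, and zero otherwise. By the Pieri rule, such a pair occurs only if $\alpha^{[s]}$ is a hook $(N-h,1^h)$. In that case exactly the values $i=h$ and $i=h+1$ occur, each once. By \eqref{eq:DV}, their sum is
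$$ y^hU_{dN+h}+y^{h+1}U_{dN+h+1}=D\,y^hV_{dN+h}. $$
Thus $f[Z]$ is divisible by $D$. Lemma~\ref{L:division} shows that the one-row coefficient of $f$ is zero, and that
$$ G(f)=y^{sN+h}V_{dN+h}+\sum_{\beta,\gamma}c^{\alpha^{[s]}}_{\beta,\gamma}\,y^{sN+|\gamma|}\,G(f_{\beta\gamma}), $$
where the first term is present only if $\alpha^{[s]}=(N-h,1^h)$.

We take the coefficient of $y^cV_{a-b}$. The first term contributes exactly when $c=sN+h$ and $a-b=dN+h$. Since $|\nu|=N|\sigma|$, this is the condition defining $\epsilon$. For $i=|\gamma|$, the only possible shape of size $dN+i$ with row difference $a-b$ and tail length $c-sN-i$ is $\nu(i)$. So the coefficient of $y^{c-sN-i}V_{a-b}$ in $G(f_{\beta\gamma})$ is $\ip{f_{\beta\gamma},s_{\nu(i)}}$ if $\nu(i)$ is defined, and zero otherwise. Expand this coefficient by the Littlewood--Richardson rule. The shapes $\tau,\upsilon$ that occur are contained in $\nu(i)$ and hence lie in $\mc H$. Proposition~\ref{P:forests} now gives \eqref{eq:plethysm}.
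\end{proof}

When $\sigma$ is a column, the forests disappear from \eqref{eq:plethysm}.

\begin{definition}\label{D:strips}
Let $d\ge2$, $\alpha\vdash N$ and $\nu\in\mc H'$. If $N=0$, let $\mc C(\alpha,d;\nu)$ be a single point for $\nu=\varnothing$ and empty otherwise. If $N\ge1$, let it be empty unless $|\nu|=dN$ and $\nu'=(a,b,1^c)\in\mc H^\circ$. In that case it consists of:
\begin{enumerate}
\item the integers $i$ with $N-b<i\le c-(d-2)N$ such that the conjugate $\gamma$ of
$$ \bigl(a-N+i,\ b-N+i,\ 1^{c-(d-2)N-i}\bigr) $$
is contained in $\alpha$, and $\alpha/\gamma$ is a horizontal strip;
\item one extra element, if $\alpha=(N-h,1^h)$ and $\nu'=(N,N-h,1^{(d-2)N+h})$ for some $0\le h<N$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{C:strips}
For $d\ge2$ and $\nu\in\mc H'$, we have $\ip{s_\alpha[h_d],s_\nu}=|\mc C(\alpha,d;\nu)|$.
\end{corollary}
\begin{proof}
We may assume that $N\ge1$ and $|\nu|=dN$. By \eqref{eq:omega}, the coefficient equals $\ip{s_{\alpha^{[d]}}[e_d],s_{\nu'}}$. Apply Theorem~\ref{T:plethysm} with $\sigma=(1,1,1^{d-2})$, so that $s=d-2$ and $(\alpha^{[d]})^{[s]}=\alpha$. Since $\sigma_1-\sigma_2=0$, the forests in \eqref{eq:plethysm} count coefficients of $s_\beta[h_0]$ and $s_{\gamma'}[h_1]=s_{\gamma'}$. The first of these functions is one if $\ell(\beta)\le1$, and zero otherwise. Hence $\tau=\varnothing$ and $\gamma'=\upsilon=(\nu')(|\gamma|)$. By the Pieri rule, the sum of $c^\alpha_{\beta,\gamma}$ over one-row shapes $\beta$ is one if $\alpha/\gamma$ is a horizontal strip, and zero otherwise. This gives the elements (1), and $\epsilon$ gives the element (2).
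\end{proof}

\subsection{Restriction Coefficients}
\begin{theorem}\label{T:restriction}
Let $\mu\vdash n$, and let $\lambda$ be a partition of $L\ge1$ with at most $n$ parts. If $\lambda\in\mc H$, then $r_\lambda^\mu$ is the number of choices of the following data:
\begin{enumerate}
\item partitions $\alpha^0,\dots,\alpha^L$ with $\ell(\alpha^0)\le1$, and a chain of Littlewood--Richardson tableaux of shape $\mu$ with these contents;
\item partitions $\nu^2,\dots,\nu^L$, and a chain of Littlewood--Richardson tableaux of shape $\lambda$ with contents $\alpha^1,\nu^2,\dots,\nu^L$;
\item an element of $\mc F(\alpha^d,d;\nu^d)$ for each $2\le d\le L$.
\end{enumerate}
If $\lambda\in\mc H'$, the same statement holds with $\mc C(\alpha^d,d;\nu^d)$ in (3).
\end{theorem}
\begin{proof}
The terms $h_d$ with $d>L$ in \eqref{eq:Littlewood} do not contribute in degree $L$. Iterating \eqref{eq:sum}, we get
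$$ r_\lambda^\mu=\sum_{\alpha^0,\dots,\alpha^L}c^\mu_{\alpha^0,\dots,\alpha^L}\;\Bigl\langle s_{\alpha^0}[1]\;s_{\alpha^1}\prod_{d=2}^Ls_{\alpha^d}[h_d],\ s_\lambda\Bigr\rangle. $$
Here $s_{\alpha^0}[1]$ is one if $\ell(\alpha^0)\le1$, and zero otherwise. Expanding each remaining plethysm in Schur functions gives
$$ r_\lambda^\mu=\sum_{\ell(\alpha^0)\le1}c^\mu_{\alpha^0,\dots,\alpha^L}\;c^\lambda_{\alpha^1,\nu^2,\dots,\nu^L}\prod_{d=2}^L\ip{s_{\alpha^d}[h_d],s_{\nu^d}}. $$
In a nonzero term, every $\nu^d$ is contained in $\lambda$. So all $\nu^d$ lie in $\mc H$ if $\lambda$ does, and likewise for $\mc H'$. The two assertions follow from Proposition~\ref{P:forests} and Corollary~\ref{C:strips}, respectively.
\end{proof}

\subsection{Higher Lie Characters}
Let $\mc T_i$ be the set of standard tableaux of size $i$ whose major index is congruent to $1$ modulo $i$. Kra\'skiewicz and Weyman \cite{KW} showed that the degree-$i$ part of the free Lie algebra has character $\mathrm{Lie}_i=\sum_{T\in\mc T_i}s_{\sh T}$. The higher Lie character of a partition $\eta$ is
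$$ L_\eta=\prod_ih_{m_i(\eta)}[\mathrm{Lie}_i]. $$
Thrall's problem asks for its Schur coefficients \cite[Exercise~7.89]{St}.

\begin{corollary}\label{C:Thrall}
Let $\eta$ be any partition, and let $\nu\in\mc H\cup\mc H'$. Then
$$ \ip{L_\eta,s_\nu}=\sum c^\nu_{(\nu^T)_T}\prod_T\ip{h_{n_T}[s_{\sh T}],s_{\nu^T}}. $$
The sum is over the families of integers $n_T\ge0$ with $\sum_{T\in\mc T_i}n_T=m_i(\eta)$ for all $i$, and over partitions $\nu^T\subseteq\nu$. Every factor is counted by Proposition~\ref{P:forests} or Theorem~\ref{T:plethysm}, after applying \eqref{eq:omega} if $\nu\notin\mc H$.
\end{corollary}
\begin{proof}
We have $h_m[\sum_Tf_T]=\sum\prod_Th_{n_T}[f_T]$, summed over families with $\sum_Tn_T=m$. Apply this to each factor of $L_\eta$, and use the Littlewood--Richardson rule as in the proof of Theorem~\ref{T:restriction}.
\end{proof}

\section{Examples}\label{S:example}
\subsection{Small Plethysms}
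\begin{example}\label{ex:21}
Let $\alpha=(2,1)$ and $d=2$, so that $\kappa^1=(1)$. For $\kappa^0=(2,1)$ the condition $M(\kappa)\ge c+2$ forces $c=0$. The vacancy numbers are $P_1^0=1$, $P_2^0=3$ and $P_1^1=0$, so the contribution is $V_1V_3=V_4+V_2$. For $\kappa^0=(1^3)$ we have $c\le1$, $P_1^0=c-1$ and $P_1^1=1$. This configuration is admissible only for $c=1$, and then contributes $yV_1$. Hence
$$ G(s_{21}[h_2])=V_4+V_2+yV_1, $$
in agreement with $s_{21}[h_2]=s_{51}+s_{42}+s_{321}$.
\end{example}

\begin{example}
Let $\alpha=(4)$ and $d=3$. The terms of the sum in \eqref{eq:fermionic} are:
$$
\begin{array}{c|c|c|c}
 \kappa^0&c&\text{contribution}&\text{shapes}\\ \hline
 (3,1)&0&V_1V_7=V_8+V_6&(10,2),\ (9,3)\\
 (2,2)&0&h_2[V_2]=V_4+V_0&(8,4),\ (6,6)\\
 (2,1,1)&1&yV_3&(7,4,1)
\end{array}
$$
The partition $(1^4)$ has $P_1^0=c-3$ and $c\le2$, so it does not occur. Together with $(12)$, these are all the constituents of $h_4[h_3]$ in $\mc H$.
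\end{example}

\subsection{Exterior Powers}
Let $\alpha=(1^N)$ with $N\ge2$. By Lemma~\ref{L:convex}, an admissible configuration must have $\kappa^a=(1^{N-a})$ for all $a$. Then $P_j^a=0$ for $a\ge1$, and the smallest vacancy number at the node $0$ is $P_1^0=d+1-N+c$. Theorem~\ref{T:fermionic} gives
$$ G(e_N[h_d])=\sum_{c=\max(0,\,N-1-d)}^{N-2}y^c\;h_c[V_{N-2-c}]\;h_N[V_{d+1-N+c}]. $$
For $N=4$ and $d=3$ this is $V_0+y(V_5+V_3)+y^2(V_8+V_4+V_0)$. So the constituents of $e_4[h_3]$ in $\mc H$ are
$$ (6,6),\quad(8,3,1),\quad(7,4,1),\quad(9,1,1,1),\quad(7,3,1,1),\quad(5,5,1,1). $$

\subsection{A Restriction Coefficient}
Let $n=3$, $\lambda=(3,2,1)$ and $\mu=(2,1)$. Two choices of the partitions $\alpha^d$ contribute to Theorem~\ref{T:restriction}. The first is $\alpha^1=\alpha^2=\alpha^3=(1)$. It has two chains of shape $\mu$, and one chain of shape $\lambda$ with contents $(1),(2),(3)$. The second is $\alpha^2=(2,1)$ and $\nu^2=\lambda$, for which Example~\ref{ex:21} supplies one marked forest. Thus $r_{321}^{21}=3$.

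This can be checked directly. The module of highest weight $(3,2,1)$ is $\mathfrak{sl}_3\otimes\det^2$. Its restriction to $S_3$ is the sum of the trivial module, the sign module and three copies of the two-dimensional Specht module.

\appendix
\section{Hua's Identity in Type $A$}\label{S:Hua}
We prove \eqref{eq:Hua} by the counting argument underlying \cite{H}. Both sides have coefficients in $\mb Q(v)$, so it suffices to compare them at $v=1/p$ for all primes $p$.

Orient the diagram $I$ by arrows $a\to a+1$. Consider pairs $(R,\phi)$, where $R$ is a finite-dimensional representation of this quiver over $\mb F_p$ and $\phi$ is a nilpotent endomorphism of $R$. We compute
$$ S=\sum_{(R,\phi)}\frac{X^{\underline{\dim}\,R}}{|\Aut(R,\phi)|}, $$
summed over isomorphism classes, in two ways.

First, such a pair is a family of nilpotent $\mb F_p[\phi]$-modules $R_a$, of Jordan types $\kappa^a$, with homomorphisms $R_a\to R_{a+1}$. By \cite[II.1]{M},
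$$ |\Hom(R_a,R_b)|=p^{\sum_{i,j}\min(i,j)m_i^am_j^b},\qquad|\Aut R_a|=|\End R_a|\prod_j(v)_{m_j^a}. $$
The pairs of type $\kappa$ therefore have total weight
$$ \frac{\prod_a|\Hom(R_a,R_{a+1})|}{\prod_a|\Aut R_a|}=\frac{v^{B(\kappa,\kappa)/2}}{\prod_{a,j}(v)_{m_j^a}}. $$
Hence $S=\Phi(v;X)$.

Second, sum over $R$ first. The pairs with a given $R$ have total weight equal to the number of nilpotent endomorphisms of $R$ divided by $|\Aut R|$. The indecomposable representations are the interval modules $R_J$, and $\End R_J=\mb F_p$. If $R=\bigoplus_JR_J^{\oplus n_J}$, then the quotient of $\End R$ by its radical is $\prod_J\operatorname{Mat}_{n_J}(\mb F_p)$. An endomorphism is nilpotent, or invertible, exactly when its image in this quotient is. There are $p^{n^2-n}$ nilpotent matrices of size $n$ \cite{FH}, and $|\GL_n(\mb F_p)|=p^{n^2}(v)_n$. Consequently
$$ S=\prod_J\sum_{n\ge0}\frac{(vX^J)^n}{(v)_n}=\Exp\Bigl[\frac v{1-v}\sum_JX^J\Bigr]. $$
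This proves \eqref{eq:Hua}.

\end{document}
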